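\documentclass[11pt]{amsart}

\usepackage{array}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \Zp {\mathbb{Z}_p}
\def \Qp {\mathbb{Q}_p}
\def \Fp {\mathbb{F}_p}
\def \f {\mathfrak{f}}
\def \mcK {\mathcal{K}}
\def \bfk {\mathbf{k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Asymptotic enumeration of finite nilpotent groups]{Asymptotic enumeration\\ of finite nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
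We give an asymptotic formula, with explicit exponent and a power-saving error term, for the number of isomorphism classes of $d$-generator nilpotent groups of class at most $c$ and order at most $X$. It holds for all $c\geq2$ and all $d$ above an absolute constant. In this range we determine the position and order of the leading pole of du Sautoy's zeta function $\zeta_{c,d}(s)$, and the abscissa of convergence of each of its Euler factors. For arbitrary $c$ and $d$ we prove an asymptotic formula with an unspecified rational exponent. The proofs count ideals of free nilpotent Lie rings which are fixed by a random automorphism.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Grunewald, Segal and Smith \cite{GSS}, the subgroups of finite index in a finitely generated nilpotent group have been studied through Dirichlet series. These series are Euler products of rational functions. Du Sautoy and Grunewald \cite{duSG} derived from them asymptotic formulae for the numbers of subgroups and normal subgroups. Voll \cite{Voll10} established local functional equations for several of them, including the series which counts subgroups up to \emph{inner} automorphisms.

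If one counts the normal subgroups of a free nilpotent pro-$p$ group up to \emph{all} automorphisms, one is counting finite $p$-groups. This observation underlies du Sautoy's approach \cite{duS00} to the enumeration of finite groups. Let $g(n,c,d)$ be the number of isomorphism classes of nilpotent groups of order $n$ and class at most $c$ which can be generated by $d$ elements, and put
$$\zeta_{c,d}(s)=\sum_{n=1}^\infty g(n,c,d)\,n^{-s}=\prod_{p\text{ prime}}\zeta_{c,d,p}(s).$$
Each factor $\zeta_{c,d,p}(s)=\sum_{n\geq0}g(p^n,c,d)p^{-ns}$ is rational in $p^{-s}$ (\cite[Theorem~1.6]{duS00}).

The abelian case is classical: $\zeta_{1,d}(s)=\zeta(s)\zeta(2s)\cdots\zeta(ds)$. Voll \cite{Voll09} showed that
$$\zeta_{2,2}(s)=\zeta(s)\zeta(2s)\zeta(3s)^2\zeta(4s).$$
In both cases the number of groups of order at most $X$ grows linearly. We know of no other pair $c,d\geq2$ for which the order of growth has been determined; compare \cite[Problem~4]{duS00}. Simple closed formulae are not to be expected in general. Already the normal subgroups of a free nilpotent group can vary with the prime in a non-polynomial way, by recent work of du Sautoy and Lee \cite{duSL}.

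In this paper we obtain
\begin{itemize}
\item[(A)] an asymptotic formula for $\sum_{n\leq X}g(n,c,d)$, for all $c$ and $d$,
\item[(B)] the exponents in this formula, for all $c$ and all large $d$, and
\item[(C)] the exact growth rate at each single prime, in the same range.
\end{itemize}
The main result is (B).

\subsection{Statement of results}

\begin{thmx}\label{thm general}
Let $c,d\geq1$. The abscissa of convergence $\alpha(c,d)$ of $\zeta_{c,d}(s)$ is rational, and $\zeta_{c,d}(s)$ extends meromorphically to a half-plane $\operatorname{Re}s>\alpha(c,d)-\delta$ with $\delta>0$. If $\beta(c,d)$ is the order of its pole at $\alpha(c,d)$, then
$$\sum_{n\leq X}g(n,c,d)\sim C X^{\alpha(c,d)}(\log X)^{\beta(c,d)-1}$$
for some $C=C(c,d)>0$.
\end{thmx}

An asymptotic formula of this kind was announced by du Sautoy in \cite{duS99}. We have not found a published proof, and we claim no priority for the statement.

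To describe the exponents, let $m_i=\frac1i\sum_{j\mid i}\mu(j)d^{i/j}$ be the rank of the $i$-th lower central factor of the free group on $d$ generators. Set
$$h=\sum_{i=1}^c m_i,\qquad b=\sum_{i=1}^{c}(c-i)m_i.$$
For $c\geq2$ define
\begin{equation}\label{def alpha}
\alpha=\max_{0\leq k\leq h}\frac{k(h-k)-d^2+1}{b+k},\qquad
\lambda=\max_{0\leq k\leq h}\frac{k(h-k)-d^2}{b+k},
\end{equation}
where $k$ runs through integers. Note that $\lambda<\alpha$. Let $\mcK$ be the set of $k$ at which the first maximum is attained. Its elements are roots of a quadratic equation, so $|\mcK|\in\{1,2\}$.

\begin{thmx}\label{thm explicit}
There is an absolute constant $d_0$ such that, for all $c\geq2$ and $d\geq d_0$, we have $\alpha(c,d)=\alpha$ and $\beta(c,d)=|\mcK|$. More precisely, there is $\delta=\delta(c,d)>0$ for which the following hold.
\begin{enumerate}
\item[(a)] We have
$$\zeta_{c,d}(s)=H(s)\prod_{k\in\mcK}\zeta\bigl((b+k)s-k(h-k)+d^2\bigr),$$
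where $H$ is holomorphic and bounded on $\operatorname{Re}s>\alpha-\delta$ and $H(\alpha)>0$.
\item[(b)] There is a real polynomial $R$ of degree $|\mcK|-1$, with leading coefficient $H(\alpha)\alpha^{-1}\prod_{k\in\mcK}(b+k)^{-1}$, such that
$$\sum_{n\leq X}g(n,c,d)=X^\alpha R(\log X)+O(X^{\alpha-\delta}).$$
\end{enumerate}
\end{thmx}

\begin{example}
For $c=2$ we have $h=\binom{d+1}2$ and $b=d$. Two consecutive values of $k$ can tie in \eqref{def alpha} only if $2d^3+10d^2-3$ is a square. For all other $d\geq d_0$, the number of $d$-generator groups of class at most $2$ and order at most $X$ is asymptotic to a constant times $X^\alpha$. For any fixed $c\geq2$ and $d\to\infty$,
$$\alpha(c,d)=\frac{d^c}{c}-\frac{2\,d^{c-1/2}}{\sqrt{c(c-1)}}+O(d^{c-1}).$$
\end{example}

The local counterpart of Theorem~\ref{thm explicit} has no exceptional primes. In particular it covers the primes $p\leq c$, for which the Lazard correspondence is unavailable.

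\begin{thmx}\label{thm local}
Let $c\geq2$ and $d\geq d_0$. For every prime $p$,
$$\limsup_{n\to\infty}\frac1n\log_p g(p^n,c,d)=\lambda.$$
\end{thmx}

The proof also identifies the groups which produce the main term. Let $F$ be the free pro-$p$ group of class $c$ on $d$ generators, and let $\Pi_1=F$, $\Pi_{i+1}=\Pi_i^p[\Pi_i,F]$ be its lower $p$-series. Call a finite $p$-group \emph{standard} if it is isomorphic to $F/N$, where $\Pi_{c+1}\leq N\leq\Pi_c$ and $|\Pi_c:N|=p^k$ with $k\in\mcK$.

\begin{corollary}\label{cor typical}
Let $c\geq2$ and $d\geq d_0$. There is $\varepsilon>0$ such that, uniformly in $X,z\geq2$, all but a proportion $O(z^{-\varepsilon})$ of the groups counted by $\sum_{n\leq X}g(n,c,d)$ have trivial or standard Sylow $p$-subgroups for all $p>z$.
\end{corollary}

Our results have two limitations. We have not computed $d_0$, and the value of $\alpha(c,d)$ for small $d$ remains open in general. Some restriction on $d$ is needed, since \eqref{def alpha} gives the wrong answer for $c=d=2$. Moreover, we obtain no analogue for $\zeta_{c,d,p}(s)$ of the functional equations of \cite{Voll10}.

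\subsection{Outline of the method and related work}

After linearisation, the objects to be counted are the orbits of $\Aut(\f\otimes\Zp)$ on the ideals of $\f\otimes\Zp$, where $\f$ is a free nilpotent Lie ring. In \cite{duS00} and \cite[Section~3.2]{Voll10}, orbits are counted by giving each subobject a weight equal to the reciprocal of the length of its orbit. We use the Cauchy--Frobenius lemma instead, as Higman did over finite fields in \cite{HigmanII}. Invariance under a variable automorphism is a divisibility condition. Thus the orbit zeta function is an Euler product of cone integrals in the sense of \cite{duSG}, and Theorem~\ref{thm general} follows quickly.

That argument expresses the exponent through a resolution of singularities, which is far too complicated to carry out. Theorems~\ref{thm explicit} and~\ref{thm local} are proved directly and do not depend on it. The lower bound comes from standard groups. This family is due to Higman \cite{HigmanI} for $c=2$ and was studied for general $c$ by Helleloid and Martin \cite{HM}. The work lies in showing that groups of every other shape, and of arbitrarily large exponent, contribute less.

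There are two ingredients. The first is a rigidity statement: an ideal with a nearly maximal central quotient is close to one particular lattice (Proposition~\ref{prop rigidity}). It rests on an expansion property of free Lie algebras, of a kind also used in \cite{HM}. The second is an exponential sum estimate for the proportion of lattices fixed by a non-scalar endomorphism (Proposition~\ref{prop stable}). It accounts for the term $-d^2$ in \eqref{def alpha}. For $c=2$, omitting this term leads to the degree of normal subgroup growth of the free class-$2$ group, which Voll \cite{Voll05} derived from an explicit formula.

\subsection{Layout and notation}

Section~\ref{sec lattices} contains two general results on lattices. In Section~\ref{sec groups} we linearise the problem and prove Theorem~\ref{thm general}. We then study ideals of free nilpotent Lie rings and deduce the remaining results.

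\medskip
\begin{tabular}{l|l}
$\f=\f_1\oplus\dots\oplus\f_c$ & the free class-$c$ Lie ring on $x_1,\dots,x_d$\\
$m_i,\ h,\ h'$ & the ranks of $\f_i$, of $\f$ and of $\f/\f_c$\\
$o_p(n)$ & the number of $\Aut(\f\otimes\Zp)$-orbits on the\\
& \quad ideals of index $p^n$ in $\f\otimes\Zp$\\
$\ell(M)$ & the length of a finite $\Zp$-module $M$\\
$\binom hk_p$ & the number of $k$-dimensional subspaces of $\Fp^h$\\
$A\ll B$ & $A=O(B)$
\end{tabular}
\medskip

\noindent Haar measures on compact groups have total mass $1$. Unless we say otherwise, implied constants may depend on $c$, $d$ and the ranks of the lattices involved, but not on $p$ or $n$.

The \emph{type} of a finitely generated $\Zp$-module $M$ is the non-increasing sequence $(\dim_{\Fp}p^{j-1}M/p^jM)_{j\geq1}$. The \emph{cotype} of a submodule is the type of the quotient. Suppose that $M$ has type $(\rho_j)$ and that $Q$ is finite of type $\bfk=(k_j)$. Then $|\Hom(M,Q)|=p^{\sum\rho_jk_j}$ and $|\Aut Q|\geq2^{-k_1}p^{\sum k_j^2}$ (see \cite[Chapter~II]{Macdonald}). Hence
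\begin{equation}\label{count cotype}
\#\{\text{submodules of $M$ of cotype }\bfk\}\ll p^{\sum_jk_j(\rho_j-k_j)}.
\end{equation}

\section{Counting orbits of lattices}\label{sec lattices}

\subsection{A blueprint for orbit zeta functions}

Let $f_0,g_0,\dots,f_l,g_l$ be polynomials over $\Q$ in $m$ variables, with $f_0,g_0$ integral. Their \emph{cone integrals} are
$$Z_p(s)=\int_{\{\mathbf x\in\Zp^m\,:\ v_p(f_i(\mathbf x))\leq v_p(g_i(\mathbf x)),\ 1\leq i\leq l\}}|f_0(\mathbf x)|^s\,|g_0(\mathbf x)|\,d\mathbf x.$$
Write $a_p$ for the constant term of $Z_p(s)$ as a power series in $p^{-s}$.

\begin{quoted}[{\cite[Theorem~1.5 and Section~4]{duSG}}]
Suppose that $a_p\neq0$ for all $p$ and that $Z(s)=\prod_pa_p^{-1}Z_p(s)$ is not constant. Then the abscissa of convergence $a$ of $Z(s)$ is rational and is strictly larger than that of each Euler factor. Moreover, $Z(s)$ extends meromorphically to $\operatorname{Re}s>a-\delta$ for some $\delta>0$, and its only pole on the line $\operatorname{Re}s=a$ is at $s=a$.
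\end{quoted}

The theorem still applies when the factors at finitely many primes are omitted. Indeed, let $q$ be the product of these primes and add the condition $v_p(1)\leq v_p((f_0^{\varphi(q)}-1)/q)$, where $\varphi$ is Euler's function. This condition is vacuous for $p\nmid q$. For $p\mid q$ it says that $f_0$ is a unit, so it replaces the factor at $p$ by $1$.

Let $L$ be a ring with additive group $\Z^h$, and for each prime let $H_p$ be a closed subgroup of $\Aut(L\otimes\Zp)$. We call the family $(H_p)$ \emph{polynomial} if there are an $h\times h$ matrix $\phi(\mathbf y)$ over $\Z[y_1,\dots,y_r]$ and a polynomial $D\in\Z[y_1,\dots,y_r]$ with the following property. For each $p$ the set $U_p=\{\mathbf y\in\Zp^r:|D(\mathbf y)|=1\}$ is non-empty, and $\phi$ carries the normalised additive measure of $U_p$ to the Haar measure of $H_p$.

\begin{proposition}\label{prop blueprint}
Let $(H_p)$ be a polynomial family. Put $\zeta^H_p(s)=\sum_I|L\otimes\Zp:I|^{-s}$, where $I$ runs through representatives of the $H_p$-orbits on ideals of finite index. Then there are cone integrals, defined by polynomials independent of $p$, such that $a_p\neq0$ and $\zeta^H_p(s)=a_p^{-1}Z_p(s-h)$ for all $p$.
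\end{proposition}

\begin{proof}
By the Cauchy--Frobenius lemma, applied to the ideals of each index,
$$\zeta^H_p(s)=\operatorname{vol}(U_p)^{-1}\int_{U_p}\ \sum_{I\,:\,I\phi(\mathbf y)\subseteq I}|L\otimes\Zp:I|^{-s}\,d\mathbf y.$$
As in \cite[Section~3]{GSS}, write a sublattice as the row span of an upper triangular matrix $M$ over $\Zp$. The matrices with a given row span form a set of measure $(1-p^{-1})^h\prod_i|M_{ii}|^i$. The row span is invariant under a matrix $A$ if and only if $\det M$ divides all entries of $MA\operatorname{adj}(M)$.

Impose these conditions for $A=\phi(\mathbf y)$ and for the matrices of left and right multiplication by a basis of $L$. Impose also $v_p(D(\mathbf y))\leq v_p(1)$. With $f_0=\det M$ and $g_0=\prod_iM_{ii}^{h-i}$ we obtain
$$Z_p(s-h)=(1-p^{-1})^h\operatorname{vol}(U_p)\,\zeta^H_p(s).$$
The claim follows because $\zeta^H_p(s)$ has constant term $1$.
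\end{proof}

\subsection{Lattices invariant under an endomorphism}

We say that an endomorphism $T$ of $\Zp^m$ \emph{moves $r$ dimensions} if $\Fp^m$ has an $r$-dimensional subspace $W$ with $\dim(W+TW)=2r$. Thus $T$ moves one dimension precisely when it is not scalar modulo $p$.

\begin{proposition}\label{prop stable}
Let $1\leq r\leq K$ and $m\geq8K+4$, and let $T$ be an endomorphism of $\Zp^m$ which moves $r$ dimensions. Let $i,t\geq0$. Let $\bfk$ be the cotype of a sublattice of finite index, and suppose that $K\leq k_j\leq m-K$ for at least $i+t$ values of $j$. Then the proportion of sublattices of cotype $\bfk$ which are invariant under $p^iT$ is
$$\ll(t+1)^Kp^{-trK/4}.$$
\end{proposition}

\begin{proof}
We may assume that $t\geq1$. A uniformly random sublattice of cotype $\bfk$ has the form $\gamma\operatorname{diag}(p^{\mu_1},\dots,p^{\mu_m})\Zp^m$, where $\mu_l=\#\{j:k_j\geq l\}$ and $\gamma\in\GL_m(\Zp)$ is Haar-random. For $l\leq K$ and $l'>m-K$ we have $\mu_l-\mu_{l'}\geq i+t$. Invariance under $p^iT$ therefore forces the upper right $K\times K$ corner of $\gamma^{-1}T\gamma$ to vanish modulo $p^t$.

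We now work over $\Z/p^t$. Let $X$ consist of the last $K$ columns of $\gamma$, and $Y$ of the first $K$ rows of $\gamma^{-1}$. The corner is $YTX$. The pairs $(X,Y)$ with $YX=0$ and both matrices of rank $K$ modulo $p$ form a single orbit of $\GL_m(\Z/p^t)$. So our pair is uniformly distributed on this set, which has density $\gg p^{-tK^2}$ among all pairs of matrices of these sizes. The proportion in question is thus
$$\ll p^{tK^2}\Pr\bigl(YX=YTX=0\bigr),$$
where $X$ and $Y$ are now independent and uniform.

Detect the two equations by additive characters and average over $Y$. The last expression becomes
\begin{equation}\label{fourier}
p^{-tK^2}\sum_{C,D}|\im\Theta_{C,D}|^{-1},\qquad\Theta_{C,D}(X)=TXC+XD,
\end{equation}
where $C$ and $D$ run through the $K\times K$ matrices over $\Z/p^t$. We write $\|C\|$ for the cardinality of the row space of $C$, and bound $|\im\Theta_{C,D}|$ from below in two ways.

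First, choose an $m\times r$ matrix $W$ such that the columns of $W$ and $TW$ are independent modulo $p$. For an $r\times K$ matrix $Z$, the value $\Theta_{C,D}(WZ)=TW(ZC)+W(ZD)$ determines $ZC$. Hence $|\im\Theta_{C,D}|\geq\|C\|^r$.

Secondly, given $C$, choose $D_C$ so as to minimise $|\im\Theta_{C,D_C}|$. The difference $\Theta_{C,D}-\Theta_{C,D_C}$ is right multiplication by $D-D_C$, so
$$\|D-D_C\|^m\leq|\im\Theta_{C,D}|\,|\im\Theta_{C,D_C}|\leq|\im\Theta_{C,D}|^2.$$
Taking the geometric mean of the two lower bounds, we see that \eqref{fourier} is at most
\begin{equation}\label{two sums}
\Bigl(p^{-tK^2}\sum_C\|C\|^{-r/2}\Bigr)\Bigl(\sum_D\|D\|^{-m/4}\Bigr).
\end{equation}

A matrix with row space isomorphic to $Q$ is the composite of a surjection onto $Q$ and an injection of $Q$. If $Q$ has type $(l_1,\dots,l_t)$, there are therefore at most $|Q|^{2K}/|\Aut Q|\ll p^{\sum l_j(2K-l_j)}$ such matrices. As $m/4\geq2K+1$, the second factor in \eqref{two sums} is $\ll\sum_Q|Q|^{-1}\ll1$. The first is
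$$\ll\sum_{K\geq l_1\geq\dots\geq l_t\geq0}\ \prod_{j=1}^tp^{-(K-l_j)^2-rl_j/2}.$$
This sum has at most $(t+1)^K$ terms. Finally $(K-l)^2+rl/2\geq rK/4$ for $0\leq l\leq K$, as one sees by treating $l\geq K/2$ and $l<K/2$ separately.
\end{proof}

\section{Applications to finite nilpotent groups}\label{sec groups}

\subsection{Linearisation and the general asymptotic formula}

\begin{lemma}\label{lem linear}
If $p>c$, then $g(p^n,c,d)=o_p(n)$ for all $n$. For every prime $p$, the series $\zeta_{c,d,p}(s)$ and $\sum_no_p(n)p^{-ns}$ have the same abscissa of convergence.
\end{lemma}

\begin{proof}
Put $L=\f\otimes\Zp$, and make $\f\otimes\Qp$ into a group by the Baker--Campbell--Hausdorff formula. Additive Haar measure is a Haar measure for this group. The closed subgroup $F$ generated by $x_1,\dots,x_d$ is compact and open, and it is the free pro-$p$ group of class $c$ on these elements. By \cite[Proposition~2.5]{duS00}, $g(p^n,c,d)$ is the number of $\Aut(F)$-orbits on the normal subgroups of index $p^n$ in $F$.

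If $p>c$, then $F=L$. By the Lazard correspondence \cite{Lazard}, its normal subgroups are its ideals, and the two structures have the same automorphisms. This proves the first claim.

Now fix any $p$. In the rest of the proof, `bounded' means bounded in terms of $p$, $c$ and $d$. Call two subsets $S,S'$ of $\f\otimes\Qp$ \emph{close} if $p^eS\subseteq S'$ and $p^eS'\subseteq S$ for a bounded $e$. For instance, $F$ is close to $L$. We make two observations.

(i) An open subgroup $N\leq F$ is close to its $\Zp$-span. Indeed, $N$ is closed under multiplication by $\Zp$, so each element of the span is a sum of $h$ elements of $N$. By the Malcev correspondence for the free class-$c$ group of rank $h$, a fixed non-zero multiple of such a sum is a group word in the summands.

(ii) Let $I$ be an ideal of finite index in $L$, with lower central series $\gamma_j(I)$. For $e\geq2$, the lattice $I^+=\sum_{j=1}^cp^{-(2j-1)e}\gamma_j(I)$ satisfies $[I^+,I^+]\subseteq p^eI^+$. It is therefore a uniform pro-$p$ group on $h$ generators. Also $p^{-e}I\subseteq I^+\subseteq p^{-2ce}I$.

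For an open normal subgroup $N$ of $F$, let $I(N)$ be the ideal of $L$ generated by $N\cap L$. The span of $N$ is invariant under each $\exp(\operatorname{ad}x_i)$, and hence under $p^e\operatorname{ad}x_i$ for a bounded $e$. By nilpotency and (i), $I(N)$ is close to $N$.

For an ideal $I$ of finite index, let $N(I)$ be the normal subgroup of $F$ generated by $I\cap F$. The $F$-conjugates of elements of $I$ lie in $p^{-e}I$ for a bounded $e$. So $N(I)\subseteq I^+$, and $N(I)$ is close to $I$.

Close sets have comparable measures, so both maps change indices by bounded factors. Both have bounded fibres. For the second map this holds because a lattice is close to boundedly many lattices. For the first, every $N$ with $I(N)=I$ is a subgroup of bounded index in the $h$-generator group $I^+$, for a suitable bounded $e$.

Both maps are equivariant for $A=\Aut(F)\cap\Aut(L)$. The groups $\Aut(F)$ and $\Aut(L)$ are compact and open in $\Aut(\f\otimes\Qp)$, so $A$ has finite index in each. It follows that $g(p^n,c,d)\leq C\sum_{|n'-n|\leq C}o_p(n')$ for a bounded $C$, and likewise with the two sequences interchanged. This proves the second claim.
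\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm general}]
Each tuple $\mathbf y\in(\f\otimes\Zp)^d$ defines an endomorphism $\phi(\mathbf y)$, which sends $(x_1,\dots,x_d)$ to $\mathbf y$. Its matrix entries are integral polynomials in the coordinates of $\mathbf y$. It is an automorphism if and only if its determinant $D(\mathbf y)$ on the abelianisation is a unit. Composition with a fixed automorphism acts on the tuples linearly and preserves their additive measure. So the groups $\Aut(\f\otimes\Zp)$ form a polynomial family.

By Proposition~\ref{prop blueprint}, the theorem of du Sautoy and Grunewald applies, after a shift of $s$, to $\prod_p\sum_no_p(n)p^{-ns}$. It also applies to the partial product over $p>c$. These two products have the same abscissa, because each single factor has a smaller one. By Lemma~\ref{lem linear}, $\zeta_{c,d}(s)$ is the partial product times the finitely many factors $\zeta_{c,d,p}(s)$ with $p\leq c$. These factors converge beyond the abscissa and are positive at it. This proves the analytic assertions. The asymptotic formula follows from the Ikehara--Delange Tauberian theorem, as in \cite[Section~4]{duSG}.
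\end{proof}

\subsection{Ideals of free nilpotent Lie rings}

From now on $c\geq2$ and $d\geq4$. We fix a prime $p$ and write $\f$ and $\f_i$ for $\f\otimes\Zp$ and $\f_i\otimes\Zp$. For $a\geq0$ put
$$P_a=\bigoplus_{i=1}^cp^{a(c-i)}\f_i.$$
This lattice has index $p^{ab}$ in $\f$, and $[P_a,\f]\subseteq p^aP_a$. For $p>c$, the lattices $P_1$ and $pP_1$ correspond to $\Pi_c$ and $\Pi_{c+1}$.

\begin{lemma}\label{lem lower}
Let $a\geq1$ and $0\leq k\leq h$. The sublattices $I\subseteq P_a$ with $P_a/I\cong(\Z/p^a)^k$ are ideals of index $p^{a(b+k)}$ in $\f$. They fall into at least $p^{a(k(h-k)-d^2)}$ orbits of $\Aut(\f)$.
\end{lemma}

\begin{proof}
These lattices contain $p^aP_a$, so they are ideals. Their number is $\binom hk_pp^{(a-1)k(h-k)}\geq p^{ak(h-k)}$. An automorphism maps $\f_i$ into $\bigoplus_{j\geq i}\f_j$, and $p^{a(c-i)}\f_j\subseteq p^aP_a$ for $j>i$. Hence it preserves $P_a$, and its action on $P_a/p^aP_a$ depends only on its action on the abelianisation modulo $p^a$. Each orbit thus has at most $|\GL_d(\Z/p^a)|\leq p^{ad^2}$ elements.
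\end{proof}

Put $\kappa=(d-1)/2$.

\begin{lemma}\label{lem expansion}
If $i<c$ and $U$ is a subspace of $\f_i/p\f_i$, then $\sum_l[U,x_l]\subseteq\f_{i+1}/p\f_{i+1}$ has dimension at least $\kappa\dim U$. In particular $\kappa m_i\leq m_{i+1}\leq dm_i$.
\end{lemma}

\begin{proof}
Embed the free Lie algebra over $\Fp$ in the free associative algebra, and order the words of each length lexicographically. Choose a basis of $U$ with distinct leading words. Let $u$ be a basis element with leading word $\omega$, and let $x$ be a generator other than the first letter of $\omega$. Then $\omega x\neq x\omega$, and the larger of these two words is the leading word of $ux-xu$. A word of length $i+1$ arises in this way from at most two pairs $(\omega,x)$. We obtain at least $(d-1)\dim U/2$ distinct leading words. The inequality $m_{i+1}\leq dm_i$ holds because $\f_{i+1}=[\f_i,\f_1]$.
\end{proof}

For an ideal $J$ of finite index, write the type of $J/[J,\f]$ as $(h-\sigma_j)_{j\geq1}$. The numbers $\sigma_j=\sigma_j(J)$ are non-negative and non-decreasing. If $J\supseteq p^n\f$, then $[J,\f]\supseteq p^n[\f,\f]$, and so
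\begin{equation}\label{sigma large}
\sigma_j=h-d\qquad\text{for }j>n.
\end{equation}

\begin{proposition}\label{prop rigidity}
For every ideal $J$ of finite index and every $a\geq0$,
$$\ell\bigl(J/(J\cap P_a)\bigr)\leq\frac{\sigma_1+\dots+\sigma_a}{\kappa-1}.$$
\end{proposition}

\begin{proof}
For $0\leq r\leq c-1$ set $Q_r=\bigoplus_ip^{a\min(r,\,c-i)}\f_i$ and $\xi_r=\ell((J+Q_r)/Q_r)$. Thus $Q_0=\f$ and $Q_{c-1}=P_a$.

Fix $r\leq c-2$ and put $e_i=a\min(r+1,c-i)$. Then $\f/Q_{r+1}=\bigoplus_{i<c}\f_i/p^{e_i}\f_i$. The maps $[\,\cdot\,,x_l]$ send this module into the submodule $\bigoplus_{i<c}\f_{i+1}/p^{e_i}\f_{i+1}$ of $\f/p^aQ_r$. Filter both modules first by degree and then by powers of $p$. On the successive quotients, the maps $[\,\cdot\,,x_l]$ are those of Lemma~\ref{lem expansion}. Passing to associated graded modules, we find that
$$\ell\Bigl(\sum_l[U,x_l]\Bigr)\geq\kappa\,\ell(U)$$
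for every submodule $U$ of $\f/Q_{r+1}$. Take $U$ to be the image of $J$. Then
\begin{align*}
\kappa\,\xi_{r+1}&\leq\ell\bigl(([J,\f]+p^aQ_r)/p^aQ_r\bigr)\\
&\leq\ell\bigl(([J,\f]+p^aJ)/p^aJ\bigr)+\ell\bigl((p^aJ+p^aQ_r)/p^aQ_r\bigr)\\
&=\sigma_1+\dots+\sigma_a+\xi_r.
\end{align*}
Since $\xi_0=0$, induction gives $\xi_r\leq(\sigma_1+\dots+\sigma_a)/(\kappa-1)$ for all $r$.
\end{proof}

The group $\Gamma=\GL_d(\Zp)=\GL(\f_1)$ acts on $\f$ by graded automorphisms. The next lemma allows us to apply Proposition~\ref{prop stable} to its elements.

\begin{lemma}\label{lem moves}
Let $\gamma\in\Gamma$ and $i\geq0$.
\begin{enumerate}
\item[(a)] Suppose that $\gamma$ is scalar on $\f_1$ modulo $p^i$ but not modulo $p^{i+1}$. Then $\gamma$ acts on $\f_c$ as $z+p^iT$, where $z\in\Zp$ and $T$ moves $d-2$ dimensions.
\item[(b)] Suppose that $\gamma$ is scalar modulo $p^i$ both on $\f_1$ and on some $\gamma$-invariant sublattice $J$ of finite index in $\f$. Then $\gamma\equiv1\bmod p^i$ on $\f_1$.
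\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $i=0$, put $\xi=\gamma|_{\f_1}$ and let $T$ be the action of $\gamma$ on $\f_c$. If $i\geq1$, write $\gamma|_{\f_1}=z_0(1+p^i\xi)$. Then $\gamma$ acts on $\f_c$ as $z_0^c(1+p^iT)$, where $T$ is congruent modulo $p$ to the derivation extending $\xi$. In both cases $\xi$ is not scalar modulo $p$, and it suffices to show that $T$ moves $d-2$ dimensions.

Work modulo $p$, and choose a basis $y_1,\dots,y_d$ of $\f_1/p\f_1$ with $y_2=\xi y_1$. For $3\leq l\leq d$ put $y_l'=\xi^{-1}y_l$ if $i=0$, and $y'_l=y_l$ otherwise. Consider the left-normed brackets $w_l=[y_1,y_l',\dots,y_l']$ of length $c$. The Lie endomorphism which kills $y_1$ and fixes $y_2,\dots,y_d$ kills every $w_l$. It maps the $Tw_l$ to the linearly independent elements $[y_2,y_l,\dots,y_l]$. So the span $W$ of the $w_l$ satisfies $\dim W=d-2$ and $\dim(W+TW)=2(d-2)$.

(b) We may assume that $i\geq1$. Suppose that $\gamma$ acts on $J/p^iJ$ as the unit $z$. Then every eigenvalue of $\gamma$ on $\f\otimes\overline{\Q}_p$ is congruent to $z$ modulo $p^i$. The product of two eigenvalues on $\f_1$ is an eigenvalue on $\f_2=\bigwedge^2\f_1$. Hence $z^2\equiv z$, and so $z\equiv1$. The scalar by which $\gamma$ acts on $\f_1/p^i\f_1$ is congruent to these eigenvalues, so it is $1$.
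\end{proof}

\subsection{Counting orbits of ideals}

We now prove the upper bound which matches Lemma~\ref{lem lower}.

\begin{proposition}\label{prop upper}
There is an absolute constant $d_0$ such that the following hold for all $c\geq2$, all $d\geq d_0$ and all primes $p$.
\begin{enumerate}
\item[(a)] There is $C=C(c,d)$ such that $o_p(n)\ll(n+1)^Cp^{\lambda n}$ for all $n$.
\item[(b)] For each $n\geq1$ there is $\varepsilon_n>0$, independent of $p$, such that
$$o_p(n)=\begin{cases}p^{\alpha n-1}+O_n(p^{\alpha n-1-\varepsilon_n})&\text{if }n-b\in\mcK,\\ O_n(p^{\alpha n-1-\varepsilon_n})&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{proposition}

\begin{proof}
We run the same argument with $\theta=\lambda$ for (a) and with $\theta=\alpha$ for (b).

\smallskip\noindent\emph{Step 1: the choice of $d_0$.}
Put $\Delta=h-\theta$ and
\begin{equation}\label{def psi}
\psi=\max_{0\leq k\leq h}\bigl(k(\Delta-k)-d^2-\theta b\bigr).
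\end{equation}
By \eqref{def alpha}, $\psi=0$ if $\theta=\lambda$. If $\theta=\alpha$, then $\psi=-1$ and the maximum is attained exactly on $\mcK$.

In this step all estimates are for $d\to\infty$, uniformly in $c\geq2$. We have $h\geq d^2/2$. Lemma~\ref{lem expansion} gives $m_c\sim h$ and $h'\sim b\sim m_{c-1}\asymp h/d$. From \eqref{def alpha} we get $0<\theta<h$ for large $d$. So \eqref{def psi} yields
$$\Delta^2/4=\theta b+d^2+O(1)\ll h^2/d.$$
It follows that $\theta\sim h$, that $\theta b\sim\Delta^2/4$ and that $\Delta\asymp h/\sqrt d\gg d^{3/2}$. Put
$$K=\lfloor\Delta/4\rfloor,\qquad\eta=\frac{\theta+h'}{\kappa-1}.$$
Then $\eta\ll h/d=o(\Delta)$. We may therefore choose $d_0$ such that, for $d\geq d_0$ and for both values of $\theta$,
\begin{equation}\label{numerics}
\begin{gathered}
m_c\geq3\Delta+4,\qquad K\geq d\geq24,\qquad(d-2)K\geq12(d^2+1),\\
\theta\geq h'+2,\qquad\theta b\geq\tfrac6{25}\Delta^2,\qquad\eta\leq\Delta/100.
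\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: invariants of a fixed ideal.}
As $\Gamma\leq\Aut(\f)$, the Cauchy--Frobenius lemma gives
\begin{equation}\label{burnside}
o_p(n)\leq\int_\Gamma\#\{I\text{ an ideal of index }p^n:\ \gamma I=I\}\,d\gamma.
\end{equation}
Consider a pair $(\gamma,I)$ counted here, and put $J=I+\f_c$. This is a $\gamma$-invariant ideal, and $[J,\f]=[I,\f]\subseteq I$. We attach the following data to the pair.
\begin{itemize}
\item The sequence $\sigma_j=\sigma_j(J)$, and the number $a$ of indices $j$ with $\sigma_j\leq3\Delta$.
\item The lengths $v=\ell(J/(J\cap P_a))$ and $w=\ell(P_a/(J\cap P_a))$.
\item The type $\bfk$ of $J/I$. We call $j$ \emph{central} if $\Delta/4\leq k_j\leq3\Delta/4$, and write $u$ for the number of central indices.
\item The largest integers $i_1,i_2\leq u$ such that $\gamma$ is scalar on $\f_1$ modulo $p^{i_1}$ and scalar on $J$ modulo $p^{i_2}$.
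\end{itemize}
Since $h-d\geq m_c>3\Delta$, we have $a\leq n$ by \eqref{sigma large}. The sequences $(\sigma_j)$ and $(k_j)$ are monotone, take values in $\{0,\dots,h\}$ and are constant for $j>n$. The remaining data are $O(n)$. So there are at most $(n+1)^{O(1)}$ possible sets of data. Note also that
\begin{equation}\label{index}
n=ab+w-v+\sum_jk_j.
\end{equation}

\smallskip\noindent\emph{Step 3: the contribution of one set of data.}
Both $J$ and $P_a$ contain $\f_c$, so they correspond to lattices of rank $h'$. Such a lattice has fewer than $p^{h'}$ sublattices of index $p$, and equally many overlattices of index $p$. Passing from $P_a$ to $J\cap P_a$ and then to $J$, we see that there are at most $p^{h'(v+w)}$ possibilities for $J$.

Fix $J$, and fix $\gamma$ with $\gamma J=J$ and with the given values of $i_1$ and $i_2$. Let $\nu$ be the number of $\gamma$-invariant ideals $I$ with $I+\f_c=J$ and with $J/I$ of type $\bfk$. Put $B=\sum_jk_j(h-k_j)$. We claim that
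\begin{align}
\nu&\ll p^{B-\sum_jk_j\sigma_j},\label{nu1}\\
\nu&\ll(n+1)^Kp^{B-(u-i_1)(d-2)K/4},\label{nu2}\\
\nu&\ll(n+1)^Kp^{B-(u-i_2)K/4}.\label{nu3}
\end{align}
The bound \eqref{nu1} is \eqref{count cotype} for the module $J/[J,\f]$. It implies \eqref{nu2} if $i_1=u$, and \eqref{nu3} if $i_2=u$. In the other cases we use Proposition~\ref{prop stable}. By \eqref{numerics}, for $m\in\{m_c,h\}$ we have $m\geq8K+4$, and $K\leq k_j\leq m-K$ for all central $j$.

Suppose that $i_1<u$. The lattice $I\cap\f_c$ is $\gamma$-invariant and has cotype $\bfk$ in $\f_c$. By \eqref{count cotype}, Lemma~\ref{lem moves}(a) and Proposition~\ref{prop stable}, the number of possibilities for it is
$$\ll(n+1)^Kp^{\sum_jk_j(m_c-k_j)-(u-i_1)(d-2)K/4}.$$
Each possibility arises from at most $|\Hom(J/\f_c,J/I)|=p^{h'\sum_jk_j}$ lattices $I$. This proves \eqref{nu2}.

Suppose that $i_2<u$. Then $\gamma$ acts on $J$ as $z+p^{i_2}T$, with $T$ not scalar modulo $p$. Applying \eqref{count cotype} and Proposition~\ref{prop stable} to $J$, with $r=1$, gives \eqref{nu3}.

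Next we bound the measure of the set of these $\gamma$. Put $i=\min(i_1,i_2)$. On $\f_1$, the element $\gamma$ is scalar modulo $p^{i_1}$, and it is trivial modulo $p^i$ by Lemma~\ref{lem moves}(b). As $i_1-i\leq u-i_2$, the measure is
$$\ll p^{-d^2i_1+(i_1-i)}\leq p^{-d^2u+d^2(u-i_1)+(u-i_2)}.$$

We multiply this measure by the number of possibilities for $J$ and by the geometric mean of \eqref{nu1}--\eqref{nu3}. Since $(d-2)K/12\geq d^2+1$ and $K/12\geq2$, the given data contribute $\ll(n+1)^Kp^E$ to \eqref{burnside}, where
$$E=h'(v+w)+\sum_jk_j\Bigl(h-k_j-\frac{\sigma_j}3\Bigr)-d^2u-(u-i_1)-(u-i_2).$$

\smallskip\noindent\emph{Step 4: comparison of $E$ with $\theta n$.}
Proposition~\ref{prop rigidity} gives $(\theta+h')v\leq\eta\sum_{j\leq a}\sigma_j$. Together with \eqref{index} and $\theta\geq h'+2$, this shows that
\begin{equation}\label{excess}
E-\theta n\leq\sum_{j\geq1}E_j-2w-(u-i_1)-(u-i_2),
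\end{equation}
where
$$E_j=k_j\Bigl(\Delta-k_j-\frac{\sigma_j}3\Bigr)-d^2\,\mathbf 1_{j\text{ central}}+(\eta\sigma_j-\theta b)\,\mathbf 1_{j\leq a}.$$
There are three cases. In the last two we use \eqref{numerics}, which implies $\Delta\geq96$.
\begin{itemize}
\item If $j>a$, then $\sigma_j>3\Delta$, and so $E_j\leq-k_j^2$.
\item If $j\leq a$ is not central, then $k_j(\Delta-k_j)\leq\frac3{16}\Delta^2$ and $\sigma_j\leq3\Delta$. Hence
$$E_j\leq\bigl(\tfrac3{16}+\tfrac3{100}-\tfrac6{25}\bigr)\Delta^2\leq-2.$$
\item If $j\leq a$ is central, then $k_j/3\geq\Delta/12\geq\eta+1$. Hence
$$E_j\leq k_j(\Delta-k_j)-d^2-\theta b-\sigma_j\leq\psi-\sigma_j.$$
\end{itemize}

For $\theta=\lambda$ we have $\psi=0$. So $E\leq\lambda n$ for all data, which proves (a).

Now let $\theta=\alpha$, so that $\psi=-1$, and let $n\geq1$. Then $I\neq\f$, and hence $J\neq\f$ by nilpotency. If $a=0$, then $P_a=\f$ and $w\geq1$, so $E\leq\alpha n-2$. If $a\geq1$, then \eqref{excess} gives $E\leq\alpha n-1$. Equality requires
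$$a=1,\quad\sigma_1=w=0,\quad k_1\in\mcK,\quad k_2=0,\quad u=i_1=i_2=1.$$
In that case $v=0$ by Proposition~\ref{prop rigidity}. Thus $J=P_1$, $n=b+k_1$ and $I\supseteq pP_1$, and $\gamma\equiv1\bmod p$ by Lemma~\ref{lem moves}(b). The contribution of these data to \eqref{burnside} is at most
$$\binom h{k_1}_p\,|\GL_d(\Fp)|^{-1}=p^{k_1(h-k_1)-d^2}\bigl(1+O(p^{-1})\bigr)=p^{\alpha n-1}\bigl(1+O(p^{-1})\bigr).$$
For fixed $n$, all other data range over a finite set independent of $p$, and they satisfy $E<\alpha n-1$. This proves the upper bounds in (b). The lower bound is Lemma~\ref{lem lower} with $a=1$.
\end{proof}

\subsection{The abscissae of convergence and the leading pole}

\begin{proof}[Proof of Theorem~\ref{thm local}]
Proposition~\ref{prop upper}(a) shows that $\limsup_n n^{-1}\log_po_p(n)\leq\lambda$. For the reverse inequality, apply Lemma~\ref{lem lower} with $k$ attaining the second maximum in \eqref{def alpha}, and let $a\to\infty$. By Lemma~\ref{lem linear}, the upper limit is unchanged when $o_p(n)$ is replaced by $g(p^n,c,d)$.
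\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm explicit}]
Let $p>c$, so that $\zeta_{c,d,p}(s)=\sum_no_p(n)p^{-ns}$. Put $n_0=4/(\alpha-\lambda)$. For $\operatorname{Re}s\geq(\alpha+\lambda)/2$, Proposition~\ref{prop upper}(a) shows that the terms with $n>n_0$ contribute $O(p^{-2})$. To the finitely many other terms we apply Proposition~\ref{prop upper}(b). We find $\varepsilon>0$ and $0<\delta<(\alpha-\lambda)/2$ such that
\begin{equation}\label{local expansion}
\zeta_{c,d,p}(s)=1+\sum_{k\in\mcK}p^{-1-(b+k)(s-\alpha)}+O(p^{-1-\varepsilon}),
\end{equation}
uniformly for $\operatorname{Re}s>\alpha-\delta$. After decreasing $\delta$ and $\varepsilon$, it follows that
$$H_p(s):=\zeta_{c,d,p}(s)\prod_{k\in\mcK}\bigl(1-p^{-1-(b+k)(s-\alpha)}\bigr)=1+O(p^{-1-\varepsilon})$$
on this half-plane.

For $p\leq c$, the same formula defines a bounded holomorphic function $H_p$ on the half-plane, by Theorem~\ref{thm local}. So $H=\prod_pH_p$ is holomorphic and bounded there. Moreover $H(\alpha)>0$, since every factor is positive at $\alpha$. For $k\in\mcK$ we have
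$$1+(b+k)(s-\alpha)=(b+k)s-k(h-k)+d^2.$$
This proves (a).

By (a), the only pole of $\zeta_{c,d}(s)$ in the half-plane is at $s=\alpha$. It has order $|\mcK|$ and leading coefficient $H(\alpha)\prod_{k\in\mcK}(b+k)^{-1}$. The function grows at most polynomially in vertical strips, because the Riemann zeta function does. Its Dirichlet coefficients are non-negative. These are the hypotheses of the Tauberian theorem with power-saving error term in \cite[Appendix~A]{CLT}, which gives (b) after a further decrease of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor typical}]
We may assume that $z\geq c$. Let $p>z$. By Lemma~\ref{lem lower}, the standard $p$-groups contribute at least $|\mcK|/p$ to $\zeta_{c,d,p}(\alpha)$. So \eqref{local expansion} gives $\sum_G|G|^{-\alpha}\ll p^{-1-\varepsilon}$, where $G$ runs through the non-trivial, non-standard $d$-generator $p$-groups of class at most $c$.

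Write $S(X)=\sum_{n\leq X}g(n,c,d)$. Among the groups counted by $S(X)$, at most $S(X/|G|)$ have Sylow $p$-subgroup $G$. By Theorem~\ref{thm explicit}(b), $S(X/|G|)\ll|G|^{-\alpha}S(X)$. Summing over $G$ and over $p>z$ gives the result.
\end{proof}

\end{document}
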